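\documentclass[12pt]{amsproc}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short route to simple wavelet sets]{A short route to simple wavelet sets in $\mathbb R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merrill found wavelet sets made of finitely many convex pieces for every real scalar dilation greater than 1, and for every expansive matrix that has a scalar power and whose singular values exceed $\sqrt n$. We give a short, self-contained proof of this theorem, based on choosing a least point in each coset of $\mathbb Z^n$. A second construction shows that integer and rational matrices need no condition on singular values.
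\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real $n\times n$ matrix that is \textit{expansive}, meaning that its eigenvalues lie outside the closed unit disk, and write $B=A^*$ for its transpose. A measurable set $W\subset\mathbb R^n$ is a \textit{wavelet set} for $A$ if the function $\psi$ with $\widehat\psi=\mathbf 1_W$ generates an orthonormal basis $\{|\det A|^{j/2}\psi(A^j\cdot-k): j\in\mathbb Z,\ k\in\mathbb Z^n\}$ of $L^2(\mathbb R^n)$. As usual (see \cite{dls}, \cite{m}), we work with the equivalent condition that both of the functions
$$T(W)(x)=\sum_{k\in\mathbb Z^n}\mathbf 1_W(x+k),\qquad D(W)(x)=\sum_{j\in\mathbb Z}\mathbf 1_W(B^jx)$$
equal 1 almost everywhere. A wavelet set is \textit{simple} if it is a finite union of convex sets.

Dai, Larson and Speegle \cite{dls} obtained wavelet sets for all expansive matrices by an infinite sequence of exchanges between a translation tile and a dilation tile. For some time it was doubted that dilation by 2 in the plane could have a simple one. Gabardo and Yu \cite{gy} gave an example, and Merrill treated all real scalars greater than 1 in the plane \cite{m1}, followed by a class of $2\times2$ matrices \cite{m2}. In \cite{m} she reached every dimension, for real scalars greater than 1 and for matrices that have a scalar power and all singular values greater than $\sqrt n$. She conjectured that, when $|\det A|\neq2$, a scalar power is both necessary and sufficient for a simple wavelet set to exist.

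The proof in \cite{m} rests on Stein's theorem \cite{ss} that a notched cube tiles space by a lattice. Stein's argument is geometric. Kolountzakis \cite{k} later gave a Fourier-analytic one, and Buzaglo and Etzion \cite{be} one that analyzes when two translates overlap. Merrill carries Stein's tiling to $\mathbb Z^n$ by a linear map and then, following an idea of Benedetto and Leon \cite{bl}, moves a central piece out to form a satellite.

Our proof uses no outside tiling theorem. Section 2 shows in one paragraph that Merrill's tile contains a least point of every coset of $\mathbb Z^n$, and so tiles because its volume is 1. Choosing least representatives is an old device, familiar from the L-shaped diagrams of double-loop networks \cite{wc}. Covering and volume are also combined, with longer reduction procedures, in \cite{be} and \cite{f}. We position the tile by its notch, so that the satellite fits by definition, and we observe that the pieces never have to be checked for overlap.

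In Section 3, Theorem \ref{main} recovers Merrill's scalar and matrix results together. The sets in that theorem, and the idea of dilating the satellite into the notch, are hers. Theorem \ref{rational}, which appears to be new, uses two satellites and drops the singular value hypothesis for rational matrices. In particular it proves the sufficiency half of the conjecture for integer matrices, the class for which \cite[Theorem 3.3]{m} is stated.

\section{Tiling by least representatives}

Let $e_1,\dots,e_n$ be the standard basis, $\vec 1$ their sum, and $Q=[-\frac12,\frac12]^n$. Inequalities between vectors are read coordinatewise. Let $C$ be the cyclic shift, $Ce_i=e_{i+1}$ with indices mod $n$. For $0<\alpha<1$, the matrix $M=I-\alpha C$ has $\det M=1-\alpha^n$, and each of its rows and columns sums to $1-\alpha$.

Given $\alpha$ and a vector $v\in\mathbb R^n$, define a parallelotope $P$ and its \textit{notch} $R$ by
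\begin{equation}\label{def}
t=\frac{v-\vec 1}{1-\alpha},\qquad P=t+M^{-1}[0,1)^n,\qquad R=\alpha P+v.
\end{equation}
Since $\alpha t+v=t+\vec 1$ and $M\vec 1=(1-\alpha)\vec 1$, the map $x\mapsto M(x-t)$ takes $P$ onto $[0,1)^n$ and $R$ onto the corner $[1-\alpha,1)^n$.

\begin{lemma}\label{tile}
For all $\alpha$ and $v$, we have $T(P\setminus R)=1$ almost everywhere.
\end{lemma}
\begin{proof}
After a translation we may take $t=0$. Every coset of $\mathbb Z^n$ contains points with $Mx\geq0$, as we see by adding a large multiple of $\vec 1$. The coordinate sums of these points are nonnegative and differ by integers, so we can choose such an $x$ with least sum. Then no coordinate $(Mx)_i$ is 1 or more, for otherwise $M(x-e_i)=Mx-e_i+\alpha e_{i+1}\geq0$. Nor is $Mx\geq(1-\alpha)\vec 1$, for otherwise $M(x-\vec 1)\geq0$. Hence $x\in P\setminus R$, and so $T(P\setminus R)\geq1$ everywhere. The integral of $T(P\setminus R)$ over $Q$ is the volume of $P\setminus R$, which is $(1-\alpha^n)/\det M=1$.
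\end{proof}

For small $\alpha$ the tile is nearly a cube. Fix $c\in\mathbb R^n$ and $0<\varepsilon<1$, and let $\alpha\to0$ and $v\to c+\frac12\vec 1$. Then $M\to I$ and $t\to c-\frac12\vec 1$, so $x\mapsto M(x-t)$ tends to the translation that takes $c+Q$ onto $[0,1]^n$. This convergence, and that of the inverse maps, is uniform on bounded sets. As the image of $P\setminus R$ contains $[0,1-\alpha)^n$, we eventually have
\begin{equation}\label{cube}
c+(1-\varepsilon)Q\;\subset\;P\setminus R\;\subset\;P\;\subset\;c+(1+\varepsilon)Q.
\end{equation}

Both $T$ and $D$ are additive over disjoint unions. Translating a set by an integer vector does not change $T$, and applying a power of $B$ does not change $D$. We need two more standard facts.

\begin{lemma}\label{sums}
{\rm(a)} If $U$ is a bounded measurable neighborhood of $0$ and $B^{-1}U\subset U$, then $D(U\setminus B^{-1}U)=1$ away from $0$.

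{\rm(b)} If measurable sets $W_1,\dots,W_m$ satisfy $\sum T(W_i)=\sum D(W_i)=1$ almost everywhere, then their union is a wavelet set.
\end{lemma}
\begin{proof}
(a) For $x\neq0$, the point $B^jx$ lies in $U\setminus B^{-1}U$ exactly when $j$ is the largest integer with $B^jx\in U$.

(b) Since $\sum\mathbf 1_{W_i}\leq\sum T(W_i)=1$, the sets are disjoint up to null sets, and additivity applies.
\end{proof}

All the sets built below are finite Boolean combinations of half-spaces, so they are finite unions of convex sets.

\section{Trading holes for satellites}

We can now prove Merrill's theorem. An expansive matrix with a scalar power satisfies $A^p=dI$ for some $p\geq1$ and $d>1$, since we may double $p$ to make $d$ positive. Powers of $d$ then act as powers of $B$.

\begin{theorem}\label{main}
Let $A$ be a real matrix with $A^p=dI$, where $p\geq1$ and $d>1$. For a positive integer $q$ and $k\in\mathbb Z^n$, define $P$ and $R$ by \eqref{def} with $\alpha=d^{-q}$ and $v=\alpha Bk$.

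{\rm(a)} If $0$ is interior to $P$ and $B^{-1}P\subset P\setminus R$, then
$$W=\bigl((P\setminus R)\setminus B^{-1}P\bigr)\;\cup\;\bigl(B^{-1}P+k\bigr)$$
is a simple wavelet set for $A$.

{\rm(b)} Suppose that the singular values of $A$ exceed $\sqrt n$, or that $A$ is scalar, or more generally that $B^{-1}Q\subset\rho Q$ for some $0<\rho<1$. Let $k$ be an integer vector nearest to $B^{-1}(\frac{d^q}2\vec 1)$. Then the hypotheses of {\rm(a)} hold for all large $q$.
\end{theorem}
\begin{proof}
(a) Put $H=B^{-1}P$ and $X=(P\setminus R)\setminus H$, so that $P$ is the disjoint union of $X$, $H$ and $R$. By definition $R=\alpha B(H+k)$, and $\alpha B$ is a power of $B$. Lemmas \ref{tile} and \ref{sums}(a) give
\begin{align*}
T(X)+T(H+k)&=T(X)+T(H)=T(P\setminus R)=1,\\
D(X)+D(H+k)&=D(X)+D(R)=D(P\setminus B^{-1}P)=1,
\end{align*}
and Lemma \ref{sums}(b) applies.

(b) The set $Q$ lies in the ball of radius $\frac{\sqrt n}2$ about $0$ and contains the ball of radius $\frac12$. So the singular value condition implies the condition on $Q$, which is evident for scalars. Choose $\varepsilon>0$ with $(1+\varepsilon)\rho\leq1-\varepsilon$. We have $v=\frac12\vec 1+O(\alpha)$ as $q\to\infty$, so \eqref{cube} holds with $c=0$ for large $q$. Then $0$ is interior to $P$, and
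\[B^{-1}P\subset(1+\varepsilon)\rho Q\subset(1-\varepsilon)Q\subset P\setminus R.\qedhere\]
\end{proof}

\begin{remark}
Up to its boundary, $W$ is the set of \cite[Theorem 3.3]{m}, because the columns of $M^{-1}$ are the cyclic shifts of the vector $w(\alpha)$ used there. Part (a) also contains \cite[Theorem 3.1]{m}. Take $A=dI$ with $d\geq2$, $q=2$, and $k=m\vec 1$ for an integer $1\leq m<d$, and put $a=m/d$. Then $MP=[a-1,a)^n$ and $MR=[a-d^{-2},a)^n$. The hypotheses of (a) follow from $0<a<1$ and $a/d\leq a-d^{-2}$, and the last inequality says that $m(d-1)\geq1$.
\end{remark}

Singular values entered only because $P$ had two jobs: it gave the translation tile, and it was the neighborhood of $0$ that gave the dilation tile. For rational matrices we can hand the second job to a small polytope $U$ adapted to $B$, and place $P$ far from the origin. Each of the two tiles then makes room for a copy of the other body.

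\begin{theorem}\label{rational}
Every expansive matrix with rational entries that has a positive integer power equal to a scalar matrix has a simple wavelet set.
\end{theorem}
\begin{proof}
Let $B^p=dI$ with $d>1$, and put $r=d^{1/p}$. The convex polytope $U=\bigcap_{j=0}^{p-1}(B/r)^j(\frac12Q)$ is a neighborhood of $0$ that is invariant under $B/r$, so $B^{-1}U=U/r\subset U$. Consequently every ray from $0$ meets the interior of the shell $S=U\setminus B^{-1}U$.

Since $B$ is rational, there is a nonzero $l_0\in\mathbb Z^n$ with $Bl_0\in\mathbb Z^n$. Pick $s>0$ with $sBl_0$ interior to $S$. For a negative power $\beta$ of $d$, let $l=\lfloor s/\beta\rfloor l_0$ and $c=Bl$. Both are integer vectors. The cube $\beta(c+2Q)$ shrinks to $sBl_0$ as $\beta\to0$, and we fix $\beta$ so that it lies in $S$.

For another negative power $\gamma$ of $d$, let $k$ be an integer vector nearest to $(c+\frac12\vec 1)/\gamma$. Define $P$ and $R$ by \eqref{def} with $\alpha=\beta\gamma$ and $v=\gamma k$. When $\gamma$ is small, \eqref{cube} holds with $\varepsilon=\frac12$, and hence
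\begin{equation}\label{holes}
\beta P\subset S,\qquad U+c\subset P\setminus R.
\end{equation}

Remove these two holes and add two satellites:
\begin{align*}
W_1&=S\setminus\beta P,& W_2&=(P\setminus R)\setminus(U+c),\\
W_3&=B^{-1}U+l,& W_4&=\beta P+k.
\end{align*}
The sets $W_1$, $W_3-l$ and $W_4-k$ partition $U$. The sets $W_2$, $BW_3=U+c$ and $\gamma W_4=R$ partition $P$. Therefore
\begin{align*}
\textstyle\sum T(W_i)&=T(W_2)+T(U)=T(W_2)+T(U+c)=T(P\setminus R)=1,\\
\textstyle\sum D(W_i)&=D(W_1)+D(P)=D(W_1)+D(\beta P)=D(S)=1.
\end{align*}
By Lemma \ref{sums}(b), $W_1\cup W_2\cup W_3\cup W_4$ is a wavelet set.
\end{proof}

\begin{remark}
Rationality was used only to find $l_0$. So Theorem \ref{rational} holds for any expansive real matrix with a scalar power for which $B\mathbb Z^n\cap\mathbb Z^n\neq\{0\}$. We do not settle the conjecture for the real matrices that neither theorem covers, and we do not address its necessity half.
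\end{remark}

The last paragraph of the proof works for any convex polytope $U$ that has $0$ in its interior and satisfies $B^{-1}U\subset U$ and \eqref{holes}. This allows small explicit parameters.

\begin{example}
Let $B=\left(\begin{smallmatrix}0&3\\1&0\end{smallmatrix}\right)$. Here $B^2=3I$, but the singular values are 1 and 3, and $B^{-1}Q$ touches the boundary of $Q$. Thus Theorem \ref{main}(b) does not apply. Take $U=[-\frac13,\frac13]^2$, so that $S=\{(x,y):|x|\leq\frac13,\ \frac19<|y|\leq\frac13\}$. Take also $\beta=\gamma=\frac19$, $l=(2,0)$ and $k=(4,22)$. Then $c=(0,2)$, $\alpha=\frac1{81}$ and $t=(-\frac{45}{80},\frac{117}{80})$. We have
$$P\subset t+[0,\tfrac{81}{80}]^2\subset9S,\qquad M(U+c-t)\subset M[\tfrac15,\tfrac9{10}]^2\subset[0,\tfrac{80}{81})^2.$$
Hence \eqref{holes} holds, and $W_1\cup W_2\cup W_3\cup W_4$ is a simple wavelet set for $A=B^*$.
\end{example}

\end{document}
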